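# Almost elementary subgroups of free groups, and model companions in finite languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite set of first-order formulas, every sufficiently small cancellation subgroup of a free group is elementary with respect to those formulas, simultaneously for all of its tuples. We deduce that no expansion of a nonabelian free group by constants and finitely many definable relations, functions and imaginary sorts has a model companion. In particular, no such language gives quantifier elimination. We also show that the theory of free groups is the finite forcing companion of its universal part, and we construct an explicit existentially closed model of it.

## 1. Introduction

### Previously known results

Kharlampovich–Myasnikov [KM1] and Sela [S2] proved that all nonabelian free groups have the same theory $T_{fg}$. Sela proved that every formula is equivalent to a Boolean combination of $\exists\forall$ formulas. Perin [P] proved that every elementary subgroup of a finitely generated free group is a free factor.

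Merzlyakov's theorem [M] and its extensions say that a small cancellation tuple behaves like a basis with respect to a given formula. See [KM2] for arbitrary definable sets. These results concern the generating tuple. When they are applied to another tuple in the subgroup, the cancellation constant depends on that tuple.

Kharlampovich and Sklinos [KS] proved that $T_{fg}$ has no model companion in the language of groups. This is the strongest result on companions of $T_{fg}$ that I know of. Their obstruction is the set of nonsquares.

An obstruction of this kind can be an accident of language. In $(\mathbb Z,+)$ the odd numbers are not existentially definable, yet naming $1$ makes the theory model complete. We show that no finite repair exists for free groups.

### New results

Let $\Delta$ be a set of formulas in the language of groups. An embedding $h:G\to G'$ is *$\Delta$-elementary* if
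$$G\models\phi(u)\iff G'\models\phi(h(u))$$
for every $\phi\in\Delta$ and **every** tuple $u$ in $G$.

A tuple $w_1,\dots,w_k$ of reduced words is $C'(\lambda)$ if, for each $i$, we have $|w_i|\ge1/\lambda$ and every subword of $w_i$ of length at least $\lambda|w_i|$ occurs in only one position in the list $w_1^{\pm1},\dots,w_k^{\pm1}$.

**Theorem A.** *For every finite set $\Delta$ of formulas there is $\lambda>0$ with the following property. Let $X=Y\sqcup Z$ be a finite set and let $w_1,\dots,w_k$ be a $C'(\lambda)$ tuple in $F(Z)$, with $|Y|+k\ge2$. Then $H=\langle Y,w_1,\dots,w_k\rangle$ is free on these generators, and the inclusion $H\le F(X)$ is $\Delta$-elementary.*

The constant depends only on $\Delta$. Long random words are $C'(\lambda)$ with probability tending to $1$. So a subgroup generated by $k\ge2$ long random words is $\Delta$-elementary with probability tending to $1$. For example, $F_3$ embeds $\Delta$-elementarily in $F_2$ for every finite $\Delta$, although by Perin's theorem it has no elementary embedding there.

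**Theorem B.** *Let $N$ be any model of $T_{fg}$. Let $\mathcal N$ be an expansion of the group $N$ by any set of constants and by finitely many relations, functions and imaginary sorts definable with parameters. Then $\mathrm{Th}(\mathcal N)$ has no model companion. In particular, it is not model complete and does not eliminate quantifiers.*

The theorem of [KS] is the case in which nothing is added. Finiteness is necessary, since naming all $\exists\forall$ formulas gives quantifier elimination.

Robinson's substitute for a missing model companion is the finite forcing companion, the theory of the generic existentially closed model [H]. We identify it.

**Theorem C.** *There is an explicit countable locally free group $M$ such that:*

1. *$M\models T_{fg}$;*
2. *$M$ is existentially closed among the models of $T_{fg}^\forall$;*
3. *every embedding of $M$ into a model of $T_{fg}$ is elementary.*

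*The groups with these properties are comeagre in the space of countable models of $T_{fg}^\forall$. Hence $T_{fg}$ is the finite forcing companion of $T_{fg}^\forall$.*

I do not decide whether *every* existentially closed model of $T_{fg}^\forall$ satisfies $T_{fg}$.

### Method and credit

We insert a new letter into every occurrence of a chosen "marker" word. Related operations appear in [M], in work of Karhumäki, Mignosi and Plandowski on word equations, and in work of Hartnick and Schweitzer on quasimorphisms.

It is easy to see that a true existential formula survives all but boundedly many choices of marker. The main new step, Theorem 3.3, is that the same holds for *universal* formulas.

Lemma 5.2 is a form of Sela's theorem on strict homomorphisms. Lemma 7.1 is inspired by work of Casals-Ruiz, Garreta and de la Nuez González used in [KS]. The last step of the proof of Theorem B follows the strategy of [KS].

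## 2. Quoted results

Alphabets are finite and have at least two letters.

**Fact 1** ([S2], [S3]; for (a) also [KM1]).

(a) If $X\subseteq X'$, then $F(X)\prec F(X')$.

(b) Modulo $T_{fg}$, every formula is equivalent to a Boolean combination of $\exists\forall$ formulas.

(c) $T_{fg}$ is stable.

By (a), we may say that $\phi(u)$ *holds* without specifying the alphabet containing $u$.

**Fact 2** (Sklinos [Sk]). $T_{fg}$ does not have the finite cover property. In particular, for every formula $\rho(y,x)$ there is $R$ such that, for every nonabelian free group $F$ and tuple $u$ in $F$, if $\rho(F,u)$ meets finitely many conjugacy classes, then it meets at most $R$.

For the second sentence, apply the first to the formula "$\rho(y,x)$ and $y$ is not conjugate to $y'$".

A *limit group* is a finitely generated fully residually free group. Equivalently, it is a finitely generated subgroup of an ultraproduct of free groups.

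**Fact 3** ([S1], [CG]).

(a) Limit groups are finitely presented and torsion-free. Their maximal abelian subgroups are finitely generated and malnormal.

(b) There is no infinite sequence of proper epimorphisms of limit groups.

(c) Every finitely generated group $G$ has finitely many limit quotients such that every homomorphism from $G$ to a free group factors through one of them.

We also use Hilbert's basis theorem, through the embeddings $F(X)\le F_2\le SL_2(\mathbb Z)$. For finitely generated $G$, it shows that finitely many relators define $\mathrm{Hom}(G,F(X))$. It also shows that any union of sets $\{f:1\notin f(\Psi)\}$, with each $\Psi\subseteq G$ finite, is a finite subunion. Both statements are uniform in $X$.

**Fact 4.** Let $L$ be a limit group, and let $p$ be a finite tuple generating a nonabelian subgroup $P$ that lies in no proper free factor of $L$. Let $A$ be the group of automorphisms of $L$ fixing $P$ pointwise.

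(a) (Relative shortening argument, [S1, §§9–10].) There is a finite set $\Phi\subseteq L\setminus\{1\}$ such that, for every $X$ and $u$, the set
$$\{f:L\to F(X)\ :\ f(p)=u\ \text{ and }\ 1\notin f\alpha(\Phi)\text{ for all }\alpha\in A\}$$
consists of finitely many $A$-orbits.

(b) (Canonical relative JSJ tree, [GL1, §9], [GL2, §§3–4].) The group $L$ acts cocompactly on a tree $\mathcal T$, possibly a point, with nontrivial edge stabilizers and the following properties.

- Every edge joins an *abelian* vertex to a *nonabelian* vertex. The stabilizers of abelian vertices are maximal abelian subgroups, distinct for distinct vertices.
- Each nonabelian vertex is either *rigid* or a *surface* vertex, and $P$ fixes a rigid vertex.
- The stabilizer of a surface vertex is $\pi_1\Sigma$, where $\Sigma$ is compact, has nonempty boundary and has negative Euler characteristic. The incident edges correspond bijectively to the boundary subgroups, which are their stabilizers. The surface is neither a pair of pants nor a twice-punctured projective plane.
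- A finite index subgroup of $A$ consists of automorphisms that restrict to a conjugation on each edge group and on each rigid vertex group.

The two excluded surfaces have finite mapping class groups, so we count their vertices as rigid. We write $L_v$ for the stabilizer of a vertex $v$.

**Fact 5** ([S1, Lemma 5.13], [CG, §4]). Let $\Sigma$ be a compact connected surface with nonempty boundary. Let $\eta$ be a homomorphism from $\pi_1\Sigma$ to a limit group that has nonabelian image and kills no boundary curve. Then $\Sigma$ can be cut along disjoint two-sided simple closed curves into pairs of pants and twice-punctured projective planes, each with nonabelian image under $\eta$.

Finally, we use two elementary facts.

- (Baumslag's lemma.) If $d_1,\dots,d_s$ are nontrivial elements of a free group and consecutive ones do not commute, then $|d_1^n\cdots d_s^n|\to\infty$.
- Two abelian subgroups of a limit group that do not commute with each other generate their free product. This holds in free groups, and passes to limit groups by full residual freeness.

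## 3. Markers

A *marker system* over $X$ is a finite set $\mathcal M$ of nonempty reduced words of even length such that, for each $m\in\mathcal M$, every subword of $m$ of length $|m|/2$ occurs in only one position in the list of all markers and their inverses. A subset of a marker system is a marker system, also over any larger alphabet.

An *occurrence of $m$* means an occurrence of $m$ or of $m^{-1}$. In any reduced word, two distinct occurrences of markers overlap in less than half of either. Consequently:

> **(M)** The midpoint of one occurrence is never inside another occurrence, and each point is interior to at most two occurrences.

Write $m=m^-m^+$ with $|m^-|=|m^+|$, and let $z_m$ be a new letter. For a reduced word $g$ not involving $z_m$, define $\mu_m g$ by inserting $z_m^{\pm1}$ at the midpoint of every occurrence of $m^{\pm1}$. The result is reduced, and $\mu_m(g^{-1})=(\mu_mg)^{-1}$. If $\pi_m$ is the homomorphism killing $z_m$, then $\pi_m\mu_mg=g$.

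By (M), these operations commute for distinct markers. We write $\mu_S$ for their composite over $S\subseteq\mathcal M$, and apply it to tuples coordinatewise.

For $g\ne1$, let $[g]$ be the reduced cyclic word representing its conjugacy class. Subwords and occurrences in a cyclic word are read in its bi-infinite periodic extension. This defines $\mu_m$ on cyclic words, compatibly with powers and inverses. A cyclic word is *$m$-marked* if it equals $\mu_m\beta$ for a reduced cyclic word $\beta$ not involving $z_m$.

**Lemma 3.1.**

(a) *If $g\neq1$, then $[\mu_mg]=\mu_m[g]$ for all but at most six markers $m$.*

(b) *If $m\notin S$ and $\mu_S\beta$ is $m$-marked, then $\beta$ is $m$-marked.*

*Proof.* (a) Write $g=aca^{-1}$ without cancellation, with $c$ cyclically reduced. Exclude the markers with an occurrence crossing one of the two break points of this expression, or crossing a break point of $\cdots ccc\cdots$. By (M) and periodicity, there are at most six. For the others, both sides equal $[\mu_mc]$.

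(b) A cyclic word is $m$-marked if and only if it has no occurrence of $m$ and each letter $z_m^{\pm1}$ in it is the centre of a subword $(m^-z_mm^+)^{\pm1}$.

Necessity follows from (M). Conversely, under these conditions, deleting the letters $z_m^{\pm1}$ leaves a reduced cyclic word. Each deleted letter was at the midpoint of an occurrence of $m$ in this word. Each occurrence contains a deleted position, which by (M) is its midpoint.

Both conditions pass from $\mu_S\beta$ to $\beta$, because $\mu_S$ only inserts other letters and destroys no occurrence of $m$. ∎

Call a formula $\phi(x)$ *persistent* if there is $K$ such that, for every alphabet $X$, every marker system $\mathcal M$ over $X$ and every tuple $u$ in $F(X)$,
$$\phi(u)\ \Longrightarrow\ \phi(\mu_mu)\text{ for all but at most }K\text{ markers }m\in\mathcal M.$$

**Lemma 3.2.** *Persistent formulas are closed under $\wedge$, $\vee$ and $\exists$. Existential formulas are persistent.*

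*Proof.* For $\exists$, apply $\mu_m$ to the witness as well. The other closure properties are clear.

Every existential formula is equivalent to one built by these operations from formulas $x\ne1$ and $xy=z$. The first is clearly persistent. For the second, write $x=ab$, $y=b^{-1}c$ and $z=ac$ without cancellation. At most six markers have an occurrence crossing one of these three break points. For all other markers, $\mu_m(x)\mu_m(y)=\mu_m(z)$. ∎

**Theorem 3.3.** *Universal formulas are persistent. Hence so are $\exists\forall$ formulas.*

We prove this in Sections 5 and 6. The difficulty is that killing $z_m$ in a solution over $\mu_mu$ preserves the equations but may destroy the inequations.

## 4. Theorem 3.3 implies Theorem A

Let $\phi$ be persistent with constant $K$, and let $\lambda\le1/(4K+8)$. With $H$ as in Theorem A, we first show that for every tuple $u$ in $H$,
$$F(X)\models\phi(u)\ \Longrightarrow\ H\models\phi(u).\tag{1}$$

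Put $\ell_i=\lceil\lambda|w_i|\rceil\le2\lambda|w_i|$, so that $(2K+4)\ell_i\le|w_i|$. In each $w_i$ choose $K+1$ disjoint subwords of length $2\ell_i$, avoiding the first and last $\ell_i$ letters. By $C'(\lambda)$, all these words together form a marker system.

Consider a reduced product of the given generators of $H$. By $C'(\lambda)$, each factor $w_i^{\pm1}$ loses fewer than $\ell_i$ letters at each end under free reduction. Call what remains of the factor a *block*. It has length greater than $2\ell_i$ and contains all the chosen markers of the factor. In particular, the given generators form a basis of $H$.

We claim that the reduced word has no other occurrences of markers. An occurrence of a marker taken from $w_i$ contains no letter of $Y$. Nor does it contain a whole block: blocks of $w_i^{\pm1}$ are too long, and blocks of $w_j^{\pm1}$ with $j\ne i$ do not occur in $w_i^{\pm1}$. So it meets at most two blocks, and shares at least $\ell_i$ letters with one of them. By $C'(\lambda)$, it is the chosen occurrence in that block.

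Now assume $\phi(u)$. Applying persistence $k$ times, choose successively a marker $m_i$ from each $w_i$ so that $\phi(\mu_Su)$ holds for $S=\{m_1,\dots,m_k\}$. By the claim, $\mu_S|_H$ is the homomorphism that fixes $Y$ and sends
$$w_i\longmapsto w_i'=w_i^-z_{m_i}w_i^+,$$
where $w_i=w_i^-w_i^+$ is cut at the midpoint of $m_i$.

The set $X\cup\{w_1',\dots,w_k'\}$ is a basis of $F(X\cup\{z_{m_1},\dots,z_{m_k}\})$. Thus $\mu_S$ maps $H$ isomorphically onto a nonabelian free factor, which is an elementary subgroup. This proves (1).

Next let $\phi(x)=\exists y\,\chi(x,y)$ with $\chi$ universal. Both $\phi$ and $\neg\chi$ are persistent, so (1) applies to both once $\lambda$ is small. If $F(X)\models\phi(u)$, then $H\models\phi(u)$. Conversely, if $H\models\chi(u,v)$, then (1) for $\neg\chi$ gives $F(X)\models\chi(u,v)$. So the inclusion is $\{\phi\}$-elementary.

Both $H$ and $F(X)$ are models of $T_{fg}$. By Fact 1(b), the formulas of $\Delta$ are equivalent in both groups to the same Boolean combinations of finitely many $\exists\forall$ formulas. Take the least of the corresponding constants $\lambda$. ∎

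## 5. Two lemmas

### Surfaces with marked boundary

**Lemma 5.1.** *Let $\Sigma$ be a compact connected surface with nonempty boundary. Suppose that $f:\pi_1\Sigma\to F(X\cup\{z_m\})$ kills no homotopically nontrivial simple closed curve, and sends each boundary curve to a nontrivial $m$-marked cyclic word. If $\pi_mf$ has abelian image, then so does $f$.*

*Proof.* Represent $f$ by a map from $\Sigma$ to the rose on $X\cup\{z_m\}$. Arrange that each boundary circle is subdivided into edges reading its reduced cyclic word, and that the map is transverse to the midpoints of the petals.

The preimage of the midpoints consists of arcs and circles. The circles are killed by $f$, so they bound discs and can be removed by a homotopy. Each region obtained by cutting along the arcs is $\pi_1$-injective in $\Sigma$ and is killed by $f$. By hypothesis it is a disc.

The graph $\Gamma$ dual to the arcs is therefore a spine of $\Sigma$, and its labelling by letters induces $f$. The arcs pair the edges of $\partial\Sigma$. Since each region has connected boundary, $\Gamma$ is exactly the quotient of the labelled graph $\partial\Sigma$ obtained by identifying paired edges.

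Suppose that the image of $\pi_mf$ is abelian, hence infinite cyclic. Let $O$ be the core circle of the corresponding cover of the rose on $X$. After collapsing the $z_m$-edges, the map from $\Gamma$ to this rose lifts to the cover. Each boundary circle becomes an immersed loop, so it maps to $O$ as a covering.

Let $\beta$ be the cyclic word labelling $O$, and let $O'$ be the circle labelled $\mu_m\beta$. Collapsing $z_m$-edges gives a map $O'\to O$. Because the boundary words are $m$-marked, $\partial\Sigma\to O$ lifts to a label-preserving map $\partial\Sigma\to O'$.

An edge of $O'$ is determined by its image in $O$, which is an edge or a vertex. Paired edges have the same image in $O$, hence in $O'$. So the labelling map of $\Gamma$ factors through the circle $O'$, and $f$ has cyclic image. ∎

### Recovering inequations by twisting

Let $L,P,A,\mathcal T$ be as in Fact 4. Call $g\in L$ *pinned* if its $A$-orbit meets only finitely many conjugacy classes. Elements of edge groups are pinned.

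**Lemma 5.2.** *Let $\eta$ be a homomorphism from $L$ to a limit group. Suppose that $\eta$ kills no nontrivial pinned element and has nonabelian image on every surface vertex group. Then for every finite $\Psi\subseteq L\setminus\{1\}$ there is an endomorphism $\tau$ of $L$, fixing $P$ pointwise, with $1\notin\eta\tau(\Psi)$.*

*Proof.* For an abelian vertex $a$, let $B_a\le L_a$ consist of the elements having a positive power in the subgroup generated by the incident edge groups. Then $B_a\ne1$, and $L_a/B_a$ is free abelian. For a nonabelian vertex $v$, put
$$E_v=\langle L_v,\ B_a : a\text{ adjacent to }v\rangle.$$

*Step 1: $\eta$ is injective on each $B_a$, and on $E_v$ for rigid $v$.*

Let $\alpha$ be an automorphism that is a conjugation on every edge group and is the identity on one edge group at $a$. Then $\alpha$ preserves the centralizer $L_a$ of that edge group. By malnormality of $L_a$, it is the identity on every edge group at $a$, and hence on $B_a$.

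It follows that the finite index subgroup in Fact 4(b) acts by conjugations on each $B_a$, and on $E_v$ for each rigid $v$. So the elements of these groups are pinned.

*Step 2: refining the tree.*

Cut each surface as in Fact 5. Refine $\mathcal T$ accordingly, with nonabelian vertices for the pieces and new abelian vertices for the cutting curves.

The curves are pairwise nonparallel, are not boundary parallel, and bound no discs or Möbius bands. So the abelian vertices still have distinct maximal abelian stabilizers. At a new abelian vertex, $B_a=L_a$ is generated by the curve.

We claim that $\eta$ is injective on $E_v$ for each piece $v$. At least one boundary component of the piece is a cutting curve. The group $L_v$ has a basis $x,y$ such that each of its other boundary components is represented by $x$ or $y$. Hence $E_v$ is generated by abelian groups $B\ni x$ and $B'\ni y$, each of which is either an old group $B_a$ or is generated by that basis element.

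Since $\eta(x)$ and $\eta(y)$ do not commute, $\eta$ is injective on $B$ and on $B'$, and the two images generate their free product. This proves the claim.

Thus, in the refined tree, $\eta$ is injective on every $B_a$ and every $E_v$.

*Step 3: the twists.*

Let $v_0$ be the rigid vertex fixed by $P$. Call a path $(v,a,v')$ through an abelian vertex *active* if $v'\notin B_av$.

Choose one abelian vertex $a$ from each $L$-orbit. For each of these, choose:

- an element $b\in B_a\setminus\{1\}$;
- representatives $y_1,\dots,y_r$ of the $L_a$-orbits of neighbours of $a$;
- a homomorphism $\chi:L_a\to\mathbb Z$ vanishing on $B_a$, and integers $n_1,\dots,n_r$.

For $g\in L_a$, and for neighbours $v,v'$ of $a$, put
$$\nu(gy_i)=\chi(g)+n_i,\qquad t_a(v,v')=b^{\nu(v')-\nu(v)}.$$
These are well defined, and $t_a$ is $L_a$-invariant. Extend to all abelian vertices by $t_{ga}(gv,gv')=g\,t_a(v,v')\,g^{-1}$.

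Then $t_a(v,v')=1$ on inactive paths. We can arrange that $t_a(v,v')\ne1$ on the finitely many active paths in the segments $[v_0,\sigma v_0]$, $\sigma\in\Psi$. Indeed, choose $\chi$ nonzero on finitely many prescribed elements outside $B_a$, and then choose the $n_i$ far apart.

For a walk $v=x_0,a_1,x_1,\dots,a_k,x_k=v'$ between nonabelian vertices, put
$$t^{(n)}(v,v')=t_{a_1}(x_0,x_1)^n\cdots t_{a_k}(x_{k-1},x_k)^n.$$
Removing a backtrack does not change this product, so it depends only on the endpoints. By equivariance,
$$\tau_n(g)=t^{(n)}(v_0,gv_0)\,g$$
defines an endomorphism of $L$. It fixes $P$ pointwise.

*Step 4: for each $\sigma\in\Psi$, we have $\eta\tau_n(\sigma)\ne1$ for all large $n$.*

If $(v,a,v')$ is inactive, then $v'\in E_vv$, and so $E_{v'}=E_v$. Hence, if $[v_0,\sigma v_0]$ contains no active path, then $\sigma\in E_{v_0}$ and $\eta\tau_n(\sigma)=\eta(\sigma)\ne1$.

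Otherwise $\tau_n(\sigma)=d_1^n\cdots d_s^n\sigma$, with one nontrivial factor $d_j$ for each active path. Consecutive factors lie in distinct maximal abelian subgroups, so they do not commute. They also lie in a common group $E_v$. Therefore $\eta(d_j)\ne1$ and $\eta([d_j,d_{j+1}])\ne1$.

Map $\eta(L)$ to a free group so that these finitely many inequations are preserved. Baumslag's lemma gives $\eta\tau_n(\sigma)\ne1$ for all large $n$. ∎

## 6. Proof of Theorem 3.3

Let $G$ be a finitely generated group, $p$ a finite tuple in $G$, and $\Psi\subseteq G$ a finite set. Let $\delta_{G,\Psi}(u)$ be the existential formula saying:

> there is a homomorphism $f$ from $G$ to the ambient free group with $f(p)=u$ and $1\notin f(\Psi)$.

Every existential formula is a finite disjunction of such formulas. So it suffices to prove that each $\neg\delta_{G,\Psi}$ is persistent.

We may assume that $\Psi$ contains the commutator of two entries of $p$. To arrange this, replace $G$ by $G*F_2$, append the two new generators to $p$, and append two distinct letters to $u$. Single letters are fixed by every $\mu_m$. All triples $(G,p,\Psi)$ below satisfy this assumption.

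We keep the names $p$ and $\Psi$ for images in quotients. We write $G/g$ for the quotient by the normal closure of $g$.

### A minimal counterexample

Suppose the assertion fails. By Fact 3(b) and (c), it fails for some $(L,p,\Psi)$, where $L$ is a limit group and the assertion holds for every proper quotient of $L$, with every choice of data. Necessarily $1\notin\Psi$, so $P=\langle p\rangle$ is nonabelian.

We first show that $P$ lies in no proper free factor. Suppose $L=L_0*L_1$ with $P\le L_0$ and $L_1\ne1$. Let $\Psi_i$ be the set of $L_i$-syllables in the normal forms of the elements of $\Psi$.

Let $f_0:L_0\to F$ be a homomorphism to a free group that kills no element of $\Psi_0$. Choose $f_1:L_1\to F'$, with $F'$ free, that kills no element of $\Psi_1$. Then $f_0*f_1:L\to F*F'$ kills no element of $\Psi$. By Fact 1(a),
$$\delta_{L,\Psi}\iff\delta_{L_0,\Psi_0}\ \vee\bigvee_{g\in\Psi_0}\delta_{L/g,\Psi}.$$
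All groups on the right are proper quotients of $L$. So $\neg\delta_{L,\Psi}$ is persistent, a contradiction. Thus Fact 4 applies to $L$ and $P$.

Call $f$ a *solution over $v$* if it witnesses $\delta_{L,\Psi}(v)$. Since persistence fails, there are alphabets $X_n$, tuples $u_n$ and marker systems $\mathcal M_n$, with $|\mathcal M_n|\to\infty$, such that:

- there is no solution over $u_n$;
- for every $m\in\mathcal M_n$ there is a solution $f_m:L\to F(X_n\cup\{z_m\})$ over $\mu_mu_n$.

For fixed $r$, say that a property holds for *almost all* $S\in\mathcal M_n^r$ if the proportion of $r$-tuples satisfying it tends to $1$ as $n\to\infty$. Almost all tuples have distinct entries, and we treat these as sets.

If a persistent formula holds of a tuple, then it holds of its image under $\mu_S$ for all but a proportion $O(1/|\mathcal M_n|)$ of the choices of $S$. This follows by applying the markers one at a time. The implied constant depends only on $r$ and the formula.

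### Solutions avoid every fixed proper quotient

**Claim 1.** *Fix $g\in L\setminus\{1\}$ and $r\ge1$. For almost all $S\in\mathcal M_n^r$, every solution $f$ over $\mu_Su_n$ satisfies $f\alpha(g)\ne1$ for all $\alpha\in A$.*

*Proof.* By Hilbert's basis theorem there are $\alpha_1,\dots,\alpha_t\in A$ with the following property. If a homomorphism from $L$ to a free group kills no element of $\alpha\Psi$ for some $\alpha\in A$, then it kills no element of $\alpha_j\Psi$ for some $j$.

Each formula $\delta_{L/g,\alpha_j\Psi}$ fails at $u_n$. Otherwise, precomposing a witness with $\alpha_j$ would give a solution over $u_n$. By minimality of $L$, the negations of these formulas are persistent. So they all fail at $\mu_Su_n$, for almost all $S$.

If a solution $f$ over $\mu_Su_n$ had $f\alpha(g)=1$, then $f\alpha$ would factor through $L/g$ and kill no element of $\alpha^{-1}\Psi$. It would therefore witness one of these formulas. ∎

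### The counting argument

**Claim 2.** *Let $g\ne1$ be pinned. For almost all $m\in\mathcal M_n$, the element $f_m(g)$ is nontrivial and $[f_m(g)]$ is $m$-marked. In particular, $\pi_mf_m(g)\ne1$.*

*Proof.* Nontriviality follows from Claim 1. Apply Fact 2 to the formula "$y=f(g)$ for some solution $f$ over $x$". Let $R$ be the resulting bound, and put $r=R+1$.

Apply Claim 1 to each element of the finite set $\Phi$ of Fact 4(a). For almost all $S\in\mathcal M_n^r$, the solutions over $\mu_Su_n$ in $F(X_n\cup\{z_m:m\in S\})$ then lie in finitely many $A$-orbits. Since $g$ is pinned, their values at $g$ meet finitely many conjugacy classes, and hence at most $R$.

We now construct $R+1$ such solutions. Let $D\subseteq L$ be a finite generating set containing $g$, the entries of $p$, and $\Psi$. The statement that a map on $D$ extends to a homomorphism killing no element of $\Psi$ is quantifier-free, so it is persistent.

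Hence, for almost all $S$ and every $m\in S$, the map
$$d\longmapsto\mu_{S\setminus\{m\}}f_m(d)\qquad(d\in D)$$
extends to a homomorphism $f_m^S$ killing no element of $\Psi$. It sends $p$ to $\mu_{S\setminus\{m\}}\mu_mu_n=\mu_Su_n$, so it is a solution over $\mu_Su_n$. By repeated use of Lemma 3.1(a), we may also assume that
$$[f_m^S(g)]=\mu_{S\setminus\{m\}}[f_m(g)].$$

Two of these $R+1$ classes coincide. So there are distinct $m,m'\in S$ with
$$\mu_{S\setminus\{m\}}[f_m(g)]=\mu_{S\setminus\{m'\}}[f_{m'}(g)].$$
The right side is $m$-marked, because $m\in S\setminus\{m'\}$. By Lemma 3.1(b), $[f_m(g)]$ is $m$-marked.

Thus almost every $r$-tuple contains a marker with the required property. If a proportion at least $\varepsilon>0$ of the markers lacked it for infinitely many $n$, then a proportion at least $\varepsilon^r$ of the tuples would consist entirely of such markers. This is impossible. ∎

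**Claim 3.** *Let $Q=\pi_1\Sigma$ be a surface vertex group. For almost all $m$, the group $\pi_mf_m(Q)$ is nonabelian.*

*Proof.* There are finitely many simple closed curves on $\Sigma$ up to homeomorphisms fixing the boundary pointwise. Each such homeomorphism induces an automorphism of $L$, which lies in $A$ after composition with an inner automorphism.

By Claim 1, for almost all $m$ the map $f_m$ therefore kills no homotopically nontrivial simple closed curve on $\Sigma$. By Claim 1 applied to a nontrivial commutator in $Q$, the group $f_m(Q)$ is nonabelian for almost all $m$.

Boundary elements are pinned, so by Claim 2 their images are $m$-marked for almost all $m$. Now apply Lemma 5.1. ∎

### The contradiction

There are countably many pinned elements and finitely many conjugacy classes of surface vertex groups. By diagonalization, choose $m_n\in\mathcal M_n$ so that each conclusion of Claims 2 and 3 holds for $m_n$ for all large $n$. Put
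$$\eta_n=\pi_{m_n}f_{m_n}:L\to F(X_n).$$
Then $\eta_n(p)=u_n$.

Let $\eta$ be the ultraproduct of the $\eta_n$ along a nonprincipal ultrafilter. Its image is a limit group. It kills no nontrivial pinned element. It also has nonabelian image on each surface vertex group, since these groups are finitely generated.

Lemma 5.2 gives an endomorphism $\tau$ fixing $p$ with $1\notin\eta\tau(\Psi)$. As $\Psi$ is finite, $\eta_n\tau$ is a solution over $u_n$ for some $n$. This contradicts the choice of $u_n$.

Theorem 3.3, and with it Theorem A, is proved. ∎

## 7. Proof of Theorem B

**Lemma 7.1.** *For every $k\geq1$ and $\lambda>0$ there are words $W_1,\dots,W_k$ in two variables, each a product of squares, with the following property. For all noncommuting $x,y\in F(X)$, the tuple $(W_i(x,y))_i$ is simultaneously conjugate to a $C'(\lambda)$ tuple.*

*Proof.* Put
$$a=x,\qquad b=yxy^{-1},\qquad c_0=a^2b^3a,\qquad c_1=ab^3a^2.$$
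Conjugate so that $1$ is a vertex of the axis of $a$ closest to the axis of $b$. Then $a$ is cyclically reduced.

If the axes are disjoint, there is no cancellation between $a$ and $b$. If they meet, then $b$ is cyclically reduced, $|b|=|a|$ and $b\ne a^{-1}$. In that case fewer than $|a|$ letters of each factor cancel in $ab$ and in $ba$.

In both cases the reduced forms of $c_0$ and $c_1$ begin with the first letter of $a$ and end with its last letter, so they are cyclically reduced. They are conjugate, so they have the same length $t$. They do not commute, since $a,b$ freely generate a free group.

Choose $n\ge5(k+1)/\lambda$, and put
$$W_i=\prod_{j=in}^{(i+1)n-1}c_{j\bmod2}^{\,10j}.$$
Each factor loses fewer than $t$ letters at each end under free reduction. So $|W_i|\ge8n^2t$.

Call a maximal subword that has period $t$ and length at least $5t$ a *run*. Two elements of translation length $t$ whose axes share a segment of length $t$ are equal or inverse. It follows that $W_i$ has exactly one run for each factor. This run is the surviving part of the factor, extended by fewer than $t$ letters on each side. The run of the factor with exponent $10j$ therefore has length within $2t$ of $10jt$, so its length determines $j$.

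Every factor has length at most $10(k+1)nt$. So a subword of $W_i^{\pm1}$ of length at least $40(k+1)nt$ contains two consecutive runs in its interior. Their lengths and order determine $i$, the sign, and the position of the subword. Since $\lambda|W_i|\ge40(k+1)nt$, the tuple is $C'(\lambda)$. ∎

The next lemma extends the finite test of [KS] to arbitrary formulas with parameters.

**Lemma 7.2.** *Let $\theta(x,y)$ be any formula, where $x=(x_1,x_2)$. There are pairs of words $V_1,\dots,V_s$ in two variables such that, for every $F=F(X)$, every tuple $c$ in $F$ and all noncommuting $a,b\in F$,*
$$F\models\bigwedge_{i\le s}\theta(V_i(a,b),c)\quad\Longrightarrow\quad F*F(x_1,x_2)\models\theta(x,c).$$

*Proof.* For pairs of variables $\xi_i$, put
$$\kappa_s(\xi_1,\dots,\xi_{2s})=\exists y\Big(\bigwedge_{i\le s}\theta(\xi_i,y)\wedge\bigwedge_{i>s}\neg\theta(\xi_i,y)\Big).$$
For some $s$, this formula fails on $2s$ disjoint pairs of basis letters. Otherwise, permuting the letters would show that $\theta$ has the independence property, contrary to stability.

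Fix such an $s$, and take $\lambda$ from Theorem A for $\{\kappa_s\}$. Take $2s$ words from Lemma 7.1 and group them into pairs $V_1,\dots,V_s$.

Conjugating $a,b,c$ by an element of $F$ changes neither the hypothesis nor the conclusion. So we may assume that the values of these words at $a,b$ form a $C'(\lambda)$ tuple.

Adjoin $s$ disjoint pairs $e_1,\dots,e_s$ of new letters. By Theorem A, with $Y$ the set of new letters, $\kappa_s$ fails at
$$(V_1(a,b),\dots,V_s(a,b),e_1,\dots,e_s).$$
Taking $y=c$, we see that $\theta(e_i,c)$ holds for some $i$. Fact 1(a) gives the conclusion. ∎

**Proof of Theorem B.** Let $\Delta$ be a finite set of group formulas containing equality, the graphs of the group operations, and the definitions of all the added relations, functions and sorts, with their parameters replaced by variables. For an imaginary sort, include its domain and its equivalence relation.

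Unnest terms and replace imaginary elements by representatives. Then every existential formula $\phi(x)$ of $\mathcal N$, with $x$ in the group sort, translates into a group formula $\phi^*(x,c)$ with $c$ in $N$. Here $\phi^*(x,y)$ is an existential quantification of a Boolean combination of instances of formulas in $\Delta$. In particular, every $\Delta$-elementary embedding preserves the truth of $\phi^*$.

Take $\lambda$ from Theorem A for $\Delta$. By Lemma 7.1 there is a $C'(\lambda)$ pair $w=(w_1,w_2)$ in $F(x_1,x_2)$ consisting of products of squares. Put
$$\psi(x_1,x_2)=\exists y_1y_2\,\big(x_1=w_1(y_1,y_2)\wedge x_2=w_2(y_1,y_2)\big).$$

Suppose that $U$ is a model companion of $\mathrm{Th}(\mathcal N)$. Then $\neg\psi$ is equivalent modulo $U$ to an existential formula $\phi$. Let $\phi^*(x,c)$ be its translation. Put $\theta(x,y)=\psi(x)\vee\phi^*(x,y)$, and take $V_1,\dots,V_s$ from Lemma 7.2.

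The universal sentence $\forall x\,\neg(\psi\wedge\phi)$ follows from $U$. Hence
$$N\models\forall x\,\neg\big(\psi(x)\wedge\phi^*(x,c)\big).\tag{2}$$

A model of $U$ containing $\mathcal N$ is nonabelian and satisfies $\forall x\,(\psi\vee\phi)$. Every existential sentence true in that model is true in $\mathcal N$, since the two theories have the same universal consequences. Hence
$$N\models\exists a\,\exists b\,\Big([a,b]\ne1\wedge\bigwedge_{i\le s}\theta(V_i(a,b),c)\Big).\tag{3}$$

Since $N\equiv F_2$, some tuple $c'$ in $F=F_2$ satisfies both (2) and (3) in $F$. Let $G=F*F(x_1,x_2)$. By Lemma 7.2, $G\models\theta(x,c')$. The letter $x_1$ is not a product of squares, so $\psi(x)$ fails in $G$. Therefore $G\models\phi^*(x,c')$.

By Theorem A, the endomorphism of $G$ that fixes $F$ and sends $x_i$ to $w_i$ is a $\Delta$-elementary embedding. So $G\models\phi^*(w,c')$. Clearly $G\models\psi(w)$ as well. Since $F\prec G$, this contradicts (2) for $c'$. ∎

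## 8. Proof of Theorem C

For $n\ge8$, let $W^n$ be the pair of words given by Lemma 7.1 for $k=2$ and $\lambda=1/n$. It defines an injective endomorphism of $F_2$.

Call a model $M$ of $T_{fg}^\forall$ *deep* if every finite subset of $M$ lies, for arbitrarily large $n$, in a subgroup $\langle W^n(a,b)\rangle$ with $a,b\in M$ noncommuting. The group
$$M_\infty=\big\langle\, a_n,b_n\ (n\ge8)\ \big|\ (a_n,b_n)=W^n(a_{n+1},b_{n+1})\,\big\rangle$$
is an increasing union of free groups of rank two. So it is locally free, satisfies $T_{fg}^\forall$, and is deep.

**Deep groups have properties 1–3.** Fix a finite set $\Delta$, and let $n$ be large enough for Theorem A. Let $\phi$ be a member of $\Delta$ or the negation of one, and let $g$ be a tuple of words with $F_2\models\phi(g)$. By Theorem A and Lemma 7.1, the sentence
$$\forall a\,\forall b\,\big([a,b]\ne1\to\phi(g(W^n(a,b)))\big)$$
belongs to $T_{fg}$.

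Hence, for every $N\models T_{fg}$ and all noncommuting $a,b\in N$, the map $F_2\to N$ sending the basis to $W^n(a,b)$ is $\Delta$-elementary.

Now let $M$ be deep, with $M\le N\models T_{fg}$. Suppose that $N\models\exists y\,\phi(u,y)$ with $u$ in $M$. Take $\Delta=\{\phi,\exists y\,\phi\}$. By deepness, $u$ lies in the image of a $\Delta$-elementary map $F_2\to N$ whose image is contained in $M$. That image contains a witness $y$. By the Tarski–Vaught test, $M\prec N$. This is property 3.

Every model of $T_{fg}^\forall$ embeds in a model of $T_{fg}$. Applied to $M$, this gives property 1. Applied to an arbitrary extension $M'\models T_{fg}^\forall$ of $M$, it gives $M\le M'\le N$ with $M\prec N$, and hence property 2.

**Deep groups are generic.** Consider the compact metrizable space of marked quotients of $F(c_1,c_2,\dots)$ that satisfy $T_{fg}^\forall$. Let $O_n$ be the set of those in which $c_1,\dots,c_n\in\langle W^n(a,b)\rangle$ for some noncommuting $a,b$. This set is open.

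It is also dense. A nonempty basic open set is given by finitely many equations and inequations in $c_1,\dots,c_k$, and we may take $k\ge n$. These have a solution in $F_2$. Apply the injective endomorphism defined by $W^n$ to this solution, send $c_{k+1},c_{k+2}$ to the basis of $F_2$, and send the remaining generators to $1$. The resulting marked group lies in both the basic open set and $O_n$.

By Baire's theorem, $\bigcap_nO_n$ is comeagre, and its members are deep. The finite forcing companion consists of the sentences true on a comeagre set [H]. It therefore equals $T_{fg}$. ∎
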